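\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf f}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title{Supersymmetric Commutation Relations for Arbitrary Superspin and Their Massless Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the unitarily represented supersymmetric commutation relations for superfields of any Lorentz type, in any dimension $d\geq4$ and with any number of supercharges, and determine their massless limits. For every normalization we find the largest space of test functions on which the limit exists, show that it is generated by finitely many differential operators, and give a formula for the surviving particles. Whenever the test functions have to be restricted, the limit has a local extension with indefinite metric but no positive one.
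\end{abstract}

\section{Introduction}

Free superfields can be quantized canonically on a Hilbert space without passing to components. Constantinescu \cite{C} did this for the chiral, antichiral and vector fields of four-dimensional $N=1$ supersymmetry, using the positivity found in \cite{C1}. The delicate case is the massless vector field. The massive two point function has a pole at $m=0$, and the limit is taken on ``special'' test functions, which obey four differential conditions. This leaves three questions. Is the restriction forced? What replaces it for other superfields? Which particles remain in the limit?

We answer them for every irreducible Lorentz type and every super-Poincar\'e algebra without central charges in dimension $d\geq4$. Section 2 classifies the positive supersymmetric kernels. Sections 3 and 4 represent the corresponding commutation relations and construct local superfields $\Phi_m$. Section 5 treats the massless limit in general and Section 6 evaluates it in four dimensions. We close with some comments.

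The main results concern the fields $m^{-\ell}\Phi_m$, $\ell=0,1,2,\dots$, as $m\to0$.
\begin{itemize}
\item[1)] The test functions on which they stay bounded are exactly the sums $\sum_if_iT_i$, where the $f_i$ are Schwartz functions and $T_1,\dots,T_r$ are fixed polynomials in the momentum. On these functions all vacuum expectation values converge (Theorems \ref{domain} and \ref{content}).
\item[2)] The limit is a local massless supersymmetric theory in a Hilbert space. Its helicity states are given by the formula $\cF_\ell=\cP^\ell\cF_0$ of Theorem \ref{content}.
\item[3)] For $\ell\geq1$ the limit has no positive invariant extension to all test functions. It always has a local invariant extension with indefinite metric (Theorem \ref{extension}).
\end{itemize}
In four dimensions we obtain the surviving multiplets explicitly for all $N$, for chiral fields and for the fields of highest superspin. The special functions of \cite{C} turn out to be exactly the domain in 1) for the vector field.

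Let us place these results among earlier ones. Sections 2--4 apply the method of Wigner and Weinberg \cite{W} to the known massive and massless supermultiplets \cite{SS,FSZ}. For $d=4$, $N=1$, positive kernels of scalar superfields were studied in \cite{C1,C3}, and causal massive chiral superfields of any superspin were constructed by Jim\'enez \cite{Ji}. Grigore and Scharf \cite{GS} found that their quantum vector multiplet requires positive mass. The splitting of massive into massless supermultiplets is well known and underlies Stueckelberg formulations and high energy limits \cite{Zi,EJP}. It does not say on which test functions a given superfield converges, or which of the multiplets it then creates. Without supersymmetry, massless limits of higher spin fields have been computed on conserved sources \cite{vDV,FMS,HKSW} and for string-localized potentials \cite{MRS}. For massive $N=1$ supergravity the discontinuity at $m=0$ was analysed in \cite{GSS}. We are not aware of a general determination of the domain or of the limit for superfields. Two ideas are borrowed: imposing subsidiary conditions on test functions comes from \cite{SW,C}, and filtering a module by the order of vanishing of a family of invariant forms is Jantzen's \cite{Ja}.

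\section{Supersymmetric positivity}

Let $d\geq4$, $G=\Spin_0(1,d-1)$ and $p^2=(p^0)^2-|\vec p\,|^2$. Let $V_\pm$ be the open forward and backward cones. The supercharges $Q(s)$ are labelled by a nonzero finite sum $\Sigma$ of real spinor representations of $G$, and satisfy $\{Q(s),Q(t)\}=2\Gamma_P(s,t)$. Here $\Gamma_p$ is a symmetric bilinear form on $\Sigma$ which is linear in $p$, $G$-covariant, and positive definite for $p\in V_+$.

The Lorentz type of the superfield is an irreducible finite-dimensional complex representation $E$ of $G$. We write test functions in momentum space, as elements of
\[
\cT=\cS(\R^d)\otimes F,\qquad F=\Lambda\Sigma_\C\otimes E .
\]
The component in $\Lambda^k\Sigma_\C\otimes E$ is the one that multiplies the $\theta^k$-coefficient of the superfield in the Berezin integral. Translations act by $e^{ipa}$, and
\begin{equation}\label{action}
(gX)(p)=gX(g^{-1}p),\qquad (Q(s)X)(p)=Q_p(s)X(p),\qquad Q_p(s)=s\wedge{}+\iota_p(s),
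\end{equation}
where $\iota_p(s)$ is contraction with $\Gamma_p(s,\cdot)$. The rotation by $2\pi$ acts as $\epsilon=(-1)^{\bp}$ with $\bp\in\{0,1\}$. It defines even and odd elements in every representation of $G$ or of its rotation subgroups.

By a \emph{positive form} we mean a continuous positive semidefinite sesquilinear form on $\cT$ which is Poincar\'e invariant and for which all $Q(s)$ are symmetric. By the Bochner--Schwartz theorem it is given by a tempered positive matrix valued measure in $p$. The form \emph{has mass} $m\geq0$ if this measure is concentrated on $H_m=\{p^2=m^2,\ p^0>0\}$. We put $d\mu_m=\delta(p^2-m^2)\,d^dp$.

We use the coordinates $p_\pm=p^0\pm p^{d-1}$ and $p_\perp$, so that $p^2=p_+p_--p_\perp^2$. Let $\hat p$ and $\check p$ be the momenta with $p_\perp=0$ and $(p_+,p_-)=(1,1)$ and $(1,0)$ respectively. The boost $B_\tau$ multiplies $p_\pm$ by $\tau^{\pm1}$. Decompose
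\[
\Sigma=\Sigma_+\oplus\Sigma_-,\qquad E=E_0\oplus\dots\oplus E_{2w},
\]
so that $B_\tau^{-1}$ acts as $\tau^{\pm1/2}$ on $\Sigma_\pm$ and as $\tau^{w-j}$ on $E_j\neq0$. For $p_\perp=0$, covariance under $B_\tau$ shows that $\Sigma_+$ and $\Sigma_-$ are $\Gamma_p$-orthogonal and that $\Gamma_p=p_\pm\Gamma_{\hat p}$ on $\Sigma_\pm$. Define three operators on $F$ by their values on $\Lambda^{k_+}\Sigma_+\otimes\Lambda^{k_-}\Sigma_-\otimes E_j$:
\begin{equation}\label{degrees}
\bk=k_++k_-,\qquad \bn=k_-+j,\qquad \bw=\tfrac12\bk+w-\bn .
\end{equation}
Then $B_\tau^{-1}=\tau^{\bw}$ and $2\bw\equiv\bp\pmod2$. Let $F_n$ be the subspace where $\bn=n$. In particular $F_0=\Lambda\Sigma_{+,\C}\otimes E_0$.

The null rotations form two abelian Lie algebras $\fg_{\pm1}$, which change $\bn$ by $\pm1$. The stabilizer of $\check p$ is $\Spin(d-2)\ltimes\exp\fg_1$. We shall need
\begin{equation}\label{generate}
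F_{n+1}=\Sigma_-\wedge F_n+\fg_1F_n .
\end{equation}
Indeed, modulo $\Sigma_-\wedge F$ the algebra $\fg_1$ acts on $E$ alone, and $E_{j+1}=\fg_1E_j$ because $E$ is irreducible. Let $U(v)\in\exp\fg_{-1}$ be the transformation that fixes $p_+$ and shifts $p_\perp$ by $p_+v$. For $p_+\neq0$ put
\begin{equation}\label{frame}
A(p)=p_+^{\lfloor\bw\rfloor}\,U(p_\perp/p_+)^{-1}\in GL(F).
\end{equation}
The entries of $A$ and $A^{-1}$ are polynomials in $p_\perp$, $p_+$ and $1/p_+$.

A \emph{massive datum} $(\cM,u)$ consists of:
\begin{itemize}
\item a finite-dimensional unitary representation $\cM$ of $\Spin(d-1)$;
\item Hermitian operators $\gamma(s)$ on $\cM$, depending linearly and covariantly on $s\in\Sigma$, with $\gamma(s)^2=\Gamma_{\hat p}(s,s)$;
\item a $\Spin(d-1)$-equivariant map $u:E\to\cM$ whose range generates $\cM$ under the $\gamma(s)$.
\end{itemize}
Let $R:F\to\cM$ send $s_1\wedge\dots\wedge s_k\otimes e$ to the antisymmetrized product $\gamma(s_1)\cdots\gamma(s_k)u(e)$. This map is onto, commutes with $\Spin(d-1)$, and satisfies $RQ_{\hat p}(s)=\gamma(s)R$. For $p=L(m\hat p)\in V_+$ with $L\in G$, and $X,Z\in F$, define
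\begin{equation}\label{kernel}
K_p(X,Z)=m^{2w}\big\langle R\,m^{\bk/2}L^{-1}X,\ R\,m^{\bk/2}L^{-1}Z\big\rangle .
\end{equation}
This does not depend on the choice of $L$, and it is $G$-covariant. The $Q_p(s)$ are symmetric for $K_p$, because $m^{\bk/2}Q_{m\hat p}(s)=\sqrt m\,Q_{\hat p}(s)\,m^{\bk/2}$. Now take $L=U(p_\perp/p_+)B_{p_+/m}$. By \eqref{degrees} we have $m^{w+\bk/2}(p_+/m)^{\bw}=m^{\bn}p_+^{\bw}$. Since even and odd vectors of $\cM$ are orthogonal, we obtain
\begin{equation}\label{front}
K_p(X,Z)=\big\langle R\,m^{\bn}A(p)X,\ p_+^{\bp}\,R\,m^{\bn}A(p)Z\big\rangle .
\end{equation}

A \emph{massless datum} is defined in the same way, with $\Spin(d-2)$, $\Sigma_+$ and $E_0$ in place of $\Spin(d-1)$, $\Sigma$ and $E$. We define $R$ on $F_0$ as above and put $R=0$ on $F_n$ for $n\geq1$. The form $K_{\check p}=\langle R\,\cdot,R\,\cdot\rangle$ is invariant under the stabilizer of $\check p$, because $\fg_1$ raises $\bn$. All $Q_{\check p}(s)$ are symmetric for it, because $Q_{\check p}(s)$ preserves $\bn$ for $s\in\Sigma_+$ and raises it for $s\in\Sigma_-$. We transport $K_{\check p}$ to $H_0$ by $G$. Then \eqref{front} holds with $m=0$, where $0^{\bn}$ is the projection onto $F_0$.

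\begin{lemma}\label{poly}
For a massive datum, $K_p=K^{(0)}_p+\sqrt{p^2}\,K^{(1)}_p$ on $V_+$ with polynomials $K^{(0)},K^{(1)}$. For a massless datum, $K_p$ is the restriction of a polynomial to $H_0$.
\end{lemma}

\begin{proof}
We work with polynomials in $(p,m)$, omitting the variable $m$ in the massless case. The polynomial $\Pi=p_+p_--p_\perp^2-m^2$ is irreducible. A polynomial that vanishes on a nonempty open set of smooth real points of $\Pi=0$ is therefore divisible by $\Pi$.

By \eqref{front} a given entry of $K$ equals $\alpha/p_+^M$ for a polynomial $\alpha$. By a rotation exchanging $p_+$ and $p_-$ it also equals $\beta/p_-^M$. Hence $p_-^M\alpha-p_+^M\beta=\Pi c$. Modulo $(p_+^M,p_-^M)$ the polynomial $\Pi$ is not a zero divisor, since its term of lowest order in $p_\pm$ is a nonzero polynomial in the other variables. So $c=p_+^Mc_1+p_-^Mc_2$, and
\[
p_-^M(\alpha-\Pi c_2)=p_+^M(\beta+\Pi c_1).
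\]
Thus $p_+^M$ divides $\alpha-\Pi c_2$, and the entry is a polynomial on $\Pi=0$. In the massive case we finally replace $m^2$ by $p^2$.
\end{proof}

\begin{theorem}\label{class}
The positive forms of mass $m$ are exactly
\[
(X,Z)^+_m=\int_{p^0>0}K_p\big(X(p),Z(p)\big)\,d\mu_m(p),
\]
where $K$ comes from a massive datum if $m>0$ and from a massless datum if $m=0$. The datum is unique up to unitary equivalence.
\end{theorem}

\begin{proof}
These forms are continuous by Lemma \ref{poly}, and we have checked their other properties. Conversely, take a positive form of mass $m$. Its measure is an invariant distributional section of a homogeneous vector bundle over the orbit $H_m$. It is therefore $K_p\,d\mu_m$ with a smooth covariant $K_p\geq0$, for which the $Q_p(s)$ are symmetric.

For $m>0$, let $\cM$ be $F$ modulo the null space of $m^{-2w}K_{m\hat p}(m^{-\bk/2}\,\cdot,m^{-\bk/2}\,\cdot)$. Let $\gamma(s)$ be induced by $Q_{\hat p}(s)$, and let $u(e)$ be the class of $1\otimes e$. Then $R$ is the quotient map and \eqref{kernel} holds.

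For $m=0$, let $\cM$ be $F$ modulo the null space of $K_{\check p}$. On $\cM$ the elements of $\fg_1$ are nilpotent and anti-Hermitian, so they vanish. For $s\in\Sigma_-$ the operator $Q_{\check p}(s)=s\wedge$ is Hermitian with square zero, so it vanishes too. By \eqref{generate} all $F_n$ with $n\geq1$ are null, and we obtain a massless datum as before.

In both cases $R$ identifies any datum that gives the form with the quotient just constructed. This proves uniqueness.
\end{proof}

\section{Canonical commutation relations}

Fix a datum and a corresponding mass. The polynomial of Lemma \ref{poly} defines $K_p$ also for $p^0<0$, still with $m=\sqrt{p^2}\geq0$. Covariance, the symmetry of $Q_p(s)$ and formula \eqref{front} are polynomial identities on $\Pi=0$, after clearing powers of $p_+$. They therefore remain true for $p^0<0$. For $p_+<0$ we have $p_+^{\bp}\epsilon=|p_+|^{\bp}$. So \eqref{front} shows that
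\[
(X,Z)^-_m=\int_{p^0<0}K_p\big(X(p),\epsilon Z(p)\big)\,d\mu_m(p)
\]
is positive semidefinite as well. Let $\mathcal H^\pm$ be the Hilbert spaces obtained from $\cT$ and $(\cdot,\cdot)^\pm_m$ by factorization and completion. The commutation relations are
\begin{equation}\label{ccr}
[a(X),a^*(Z)\}=(X,Z)^+_m,\qquad [b(X),b^*(Z)\}=(Z,X)^-_m ,
\end{equation}
and all other brackets vanish. The bracket is the anticommutator if both test functions are odd, and the commutator if one of them is even. The operators $a^*(X)$ and $b(X)$ are linear in $X$.

We represent \eqref{ccr} on the Fock space over $\mathcal H^+\oplus\overline{\mathcal H^-}$ which is symmetric in even and antisymmetric in odd vectors. The operator $a^*(X)$ creates the class of $X$ in $\mathcal H^+$, and $b^*(X)$ creates the conjugate class $\overline X\in\overline{\mathcal H^-}$. The domain is the span of the vectors created in this way from the vacuum $\Omega$. Unlike \cite{C}, we use the graded rather than the symmetric Fock space, as locality requires.

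The Poincar\'e group acts unitarily and with positive energy on both one-particle spaces. On $\mathcal H^+$ the supercharges are the $Q(s)$. On $\overline{\mathcal H^-}$ we put
\[
Q'(s)\overline X=-\overline{Q(s)\epsilon X}.
\]
This operator is symmetric, because $K_p(Q\epsilon X,\epsilon Z)=K_p(X,\epsilon Q\epsilon Z)$. Its square is $-\Gamma_p(s,s)=\Gamma_{-p}(s,s)$, and $-p$ is the momentum of $\overline X$. Extending $Q(s)\oplus Q'(s)$ as an odd derivation gives symmetric operators $\mathbf Q(s)$ on the Fock space. They satisfy the supersymmetry algebra and annihilate $\Omega$. Moreover
\begin{equation}\label{Qcov}
[\mathbf Q(s),a^*(X)\}=a^*(Q(s)X),\qquad [\mathbf Q(s),b(X)\}=b(Q(s)X).
\end{equation}
The first relation holds by definition. For $X$ of parity $\bp$, the second is the adjoint of $[\mathbf Q(s),b^*(X)\}=-(-1)^{\bp}\,b^*(Q(s)X)$.

Conversely, in any Hilbert space representation of the first relation in \eqref{ccr} with a vacuum, the form equals $\langle a^*(X)\Omega,a^*(Z)\Omega\rangle$ and must be positive. Theorem \ref{class} therefore lists all invariant commutation relations of this kind with a given mass.

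\section{Canonical quantization of free superfields}

We define the superfield by
\[
\Phi_m(X)=a^*(X)+b(X).
\]

\begin{theorem}\label{field}
For every massive or massless datum, $\Phi_m$ is a Poincar\'e covariant operator valued superdistribution with $[\mathbf Q(s),\Phi_m(X)\}=\Phi_m(Q(s)X)$. It is local: $[\Phi_m(X),\Phi_m(Z)\}=0$ always, and $[\Phi_m(X)^*,\Phi_m(Z)\}=0$ if the supports of $X$ and $Z$ in position space are spacelike separated.
\end{theorem}

\begin{proof}
Covariance follows from Section 3, and the first bracket vanishes by \eqref{ccr}. For the second, \eqref{ccr} gives
\begin{equation}\label{comm}
[\Phi_m(X)^*,\Phi_m(Z)\}=(X,Z)^+_m-(X,\epsilon Z)^-_m=\int\mathrm{sgn}(p^0)\,K_p\big(X(p),Z(p)\big)\,d\mu_m .
\end{equation}
For fixed $m$ the kernel is a polynomial in $p$. In position space, \eqref{comm} is therefore a differential operator applied to the Pauli--Jordan function.
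\end{proof}

These fields are charged. What follows concerns their two point functions, so it applies equally to a neutral field with the same kernel. When we count particles we count those in $\mathcal H^+$.

We list the examples used below. Let $d=4$ with $N$ supersymmetries, and let $E=(j_1,j_2)$, so that $w=j_1+j_2$. The $\gamma(s)$ are linear combinations of fermionic creation operators $c^i_\uparrow,c^i_\downarrow$, $i=1,\dots,N$, and their adjoints. These act on $S=\Lambda(\C^2\otimes\C^N)$. An irreducible $\cM$ has the form $S\otimes V_Y$, where $V_Y$ is the representation of spin $Y$ and $Y$ is the superspin \cite{SS,FSZ}.

i) \emph{Chiral and antichiral fields.} Here $u(E)\subset\Lambda^0\otimes V_Y$ or $u(E)\subset\Lambda^{2N}\otimes V_Y$, with $Y\in\{|j_1-j_2|,\dots,w\}$.

ii) \emph{Fields of highest superspin} $Y=w+N/2$. The products $c^1_{\alpha_1}\cdots c^N_{\alpha_N}|0\rangle$, symmetrized in the spin indices, span a copy of $V_{N/2}$ in $S$. The map $u$ is the composition $E\to V_w\to V_{N/2}\otimes V_Y$, which is unique up to a factor. For $N=1$, the case $E=(0,0)$ is the massive vector field and $E=(\frac12,\frac12)$ is the field of massive supergravity.

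iii) \emph{The vector fields of} \cite{C}. Here $N=1$ and $E=\C$. In terms of the chiral, antichiral and transversal projections, the kernel is
\begin{equation}\label{xi}
-\xi_TP_T+\xi_cP_c+\xi_aP_a,\qquad \xi_T>0,\quad \xi_c,\xi_a\geq0 .
\end{equation}
The datum is the direct sum of the datum ii) and the two data i), weighted by the $\xi_i$. With \eqref{xi}, the two point function of the lowest component is proportional to $m^{-2}$. With \eqref{kernel} it is proportional to $m^0$. So the normalization of \cite{C} corresponds to $m^{-1}\Phi_m$.

\section{The massless case}

We return to general $d$, $\Sigma$ and $E$, and fix a massive datum with $u\neq0$. By \eqref{kernel} it defines $\Phi_m$ for all $m>0$. Put
\[
\|X\|_m^2=(X,X)^+_m+(X,X)^-_m=\|\Phi_m(X)\Omega\|^2+\|\Phi_m(X)^*\Omega\|^2 .
\]
For an integer $\ell\geq0$, a limit of $m^{-\ell}\Phi_m(X)$ can exist, even along a sequence of masses, only if $X$ belongs to
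\[
\cD_\ell=\big\{X\in\cT:\ \liminf_{m\to0}\,m^{-\ell}\|X\|_m<\infty\big\}.
\]

On the set $p_+\neq0$ we use the coordinates $p_+$, $p_\perp$ and $q=p^2$. For a smooth function $X:\R^d\to F$ let $\eta=AX$, and let $\eta^{(j)}_n(p_+,p_\perp)$ be the $F_n$-component of $\frac1{j!}\partial_q^j\eta|_{q=0}$. Then, as $m\to0$,
\begin{equation}\label{yk}
R\,m^{\bn}\eta\big|_{q=m^2}\sim\sum_{k\geq0}m^k\,y_k(X),\qquad y_k(X)=\sum_{n+2j=k}R\,\eta^{(j)}_n .
\end{equation}
We call $X$ \emph{$\ell$-special} if $y_0(X),\dots,y_{\ell-1}(X)$ vanish identically. This is a finite system of linear conditions on the light cone. It is preserved by multiplication with smooth scalar functions, and it holds for $X$ if and only if it holds for the even and odd parts of $X$. The $\ell$-special polynomials form a submodule $\mathfrak M_\ell$ of $\C[p]\otimes F$.

\begin{lemma}\label{special}
The class of $\ell$-special functions is invariant under $G$, under the $Q(s)$, and under the dilations $(\delta_tX)(p)=t^{\bk}X(t^2p)$, $t>0$. For $T,T'\in\mathfrak M_\ell$, the function $m^{-2\ell}K_p(T(p),T'(p))$ is a polynomial in $p$ and $m=\sqrt{p^2}$.
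\end{lemma}

\begin{proof}
Let $X$ be even or odd. By Lemma \ref{poly},
\[
K_p(X(p),X(p))=g_0(p)+m\,g_1(p)
\]
with functions $g_0,g_1$ that are smooth on $\R^d$. By \eqref{front}, $X$ is $\ell$-special exactly when this expression is $O(m^{2\ell})$ for each fixed $p_+\neq0$ and $p_\perp$. Since $g_0$ contributes even and $mg_1$ odd powers of $m$, this means $g_0,g_1=O(q^\ell)$. The points with $p_+\neq0$ are dense in the light cone. So the condition says that $g_0$ and $g_1$ vanish to order $\ell$ on the smooth hypersurface $\{p^2=0,\ p\neq0\}$.

This condition does not refer to a frame, which gives invariance under $G$. Invariance under $Q(s)$ and $\delta_t$ follows from
\[
K_p(Q_p(s)X,Q_p(s)X)=\Gamma_p(s,s)K_p(X,X),\qquad K_{t^2p}(X,X)=t^{4w}K_p(t^{\bk}X,t^{\bk}X).
\]
The second identity comes from \eqref{kernel}, and extends to $V_-$ as in Section 3. If $X$ is a polynomial, then $g_0$ and $g_1$ are divisible by $(p^2)^\ell$. The last assertion follows by polarization.
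\end{proof}

Give weight $2$ to each $p^\mu$ and weight $1$ to each element of $\Sigma$. Invariance under $\delta_t$ shows that $\mathfrak M_\ell$ is graded by this weight. By Hilbert's basis theorem it has finitely many homogeneous generators $T_1,\dots,T_r$, each of them even or odd.

\begin{theorem}\label{domain}
For $X\in\cT$ the following are equivalent:
\begin{itemize}
\item[(a)] $X\in\cD_\ell$;
\item[(b)] $X$ is $\ell$-special;
\item[(c)] $X=\sum_{i=1}^rf_iT_i$ with $f_i\in\cS(\R^d)$.
\end{itemize}
For $X,Z\in\cD_\ell$ the forms $m^{-2\ell}(X,Z)^\pm_m$ converge, as $m\to0$, to
\begin{equation}\label{limit}
(X,Z)^\pm_{[\ell]}=\int_{\pm p_+>0}\big\langle y_\ell(X),\,|p_+|^{\bp}\,y_\ell(Z)\big\rangle\,\frac{dp_+\,d^{d-2}p_\perp}{2|p_+|}.
\end{equation}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). In the variables $(p_+,p_\perp)$ the measure $d\mu_m$ equals $dp_+d^{d-2}p_\perp/2|p_+|$ for every $m$. By \eqref{front} and Fatou's lemma, $\liminf m^{-\ell}\|Rm^{\bn}\eta\|$ is finite almost everywhere. By \eqref{yk}, the $y_k(X)$ with $k<\ell$ vanish almost everywhere, and hence everywhere.

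(b)$\Rightarrow$(c). There is nothing to prove for $\ell=0$, so let $\ell\geq1$. We first remove the Taylor series of $X$ at the tip of the cone. The function $(\delta_tX)(p)$ is smooth in $(t,p)$, including at $t=0$, and it is $\ell$-special for $t>0$. The conditions are linear differential conditions in $p$. Hence the polynomials
\[
X^{[\nu]}=\frac1{\nu!}\,\partial_t^\nu\,\delta_tX\Big|_{t=0}
\]
belong to $\mathfrak M_\ell$. They are the parts of weight $\nu$ of the Taylor series of $X$ at $0$. Write $X^{[\nu]}=\sum_if_{i,\nu}T_i$ with homogeneous polynomials $f_{i,\nu}$ of the appropriate weights. By Borel's lemma there are $f_i\in C_c^\infty(\R^d)$ with Taylor series $\sum_\nu f_{i,\nu}$. After subtracting $\sum f_iT_i$ we may assume that $X\in\cS_0\otimes F$, where $\cS_0$ is the space of Schwartz functions that vanish to infinite order at $0$.

Smooth homogeneous functions on $\R^d\setminus\{0\}$, of any degree, are multipliers of $\cS_0$. Finitely many rotated copies of the set $\{p_+\neq0\}$ cover $\R^d\setminus\{0\}$. We use a subordinate partition of unity, homogeneous of degree zero, and the $G$-invariance of $\mathfrak M_\ell$. This reduces the problem to an $X$ supported in a cone $|p|\leq c|p_+|$, where $|p|$ is the Euclidean norm. Let $\chi$ be smooth and homogeneous of degree zero, equal to $1$ on this cone and supported in a larger cone of the same kind.

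Now $\eta=AX$ lies in $\cS_0\otimes F$. Taylor's formula in $q$ gives
\[
\eta=\chi\eta=\sum_{j<\ell}q^j\,\chi\,\eta^{(j)}(p_+,p_\perp)+q^\ell\,\chi\,\eta^{\rm rem}.
\]
For $p\in\mathrm{supp}\,\chi$, consider the segment from $p$ to the point of the light cone with the same $p_+$ and $p_\perp$. Along it the Euclidean norm stays comparable to $|p_+|$. Also $\partial_q=p_+^{-1}\partial/\partial p_-$. The integral form of the remainder therefore shows that $\chi\eta^{(j)}$ and $\chi\eta^{\rm rem}$ belong to $\cS_0\otimes F$.

Let $\zeta_1,\zeta_2,\dots$ be a basis of the finite-dimensional space of $F$-valued polynomials $\zeta(q)$ of degree less than $\ell$ with $Rm^{\bn}\zeta(m^2)=O(m^\ell)$. By (b), the polynomial $\sum_{j<\ell}q^j\eta^{(j)}$ lies in this space for every $(p_+,p_\perp)$. Consequently
\[
X=\sum_\alpha\big(p_+^{-M}h_\alpha\big)\,\big(p_+^MA^{-1}\zeta_\alpha(p^2)\big)+(p^2)^\ell\,A^{-1}\chi\,\eta^{\rm rem},
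\]
where the $h_\alpha\in\cS_0$ are supported in $\mathrm{supp}\,\chi$. For large $M$, the function $p_+^MA^{-1}\zeta_\alpha(p^2)$ is a polynomial and belongs to $\mathfrak M_\ell$. The module also contains $(p^2)^\ell F$. The remaining factors $p_+^{-M}h_\alpha$ and $A^{-1}\chi\eta^{\rm rem}$ are Schwartz functions. This proves (c).

(c)$\Rightarrow$(a) and convergence. Let $X=\sum f_iT_i$ and $Z=\sum f'_jT_j$. By Lemma \ref{special},
\begin{equation}\label{Pij}
m^{-2\ell}K_p(X(p),Z(p))=\sum_{i,j}\overline{f_i(p)}\,f'_j(p)\,P_{ij}(p,m)
\end{equation}
with polynomials $P_{ij}$. On each sheet, $d\mu_m=d^{d-1}\vec p/2\sqrt{|\vec p\,|^2+m^2}$. For $m\leq1$ the integrands are thus dominated by $C(1+|\vec p\,|)^{-d}/|\vec p\,|$, and the integrals converge as $m\to0$. By \eqref{front} and \eqref{yk}, the value of \eqref{Pij} at $m=0$ is $\langle y_\ell(X),p_+^{\bp}y_\ell(Z)\rangle$. This gives \eqref{limit}.
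\end{proof}

We have $\cD_0=\cT$. If $X\in\cD_\ell$ has limit zero, then $X\in\cD_{\ell+1}$. So for each test function, either $\|X\|_m\sim c\,m^\ell$ with $c>0$ and a unique integer $\ell$, or $\|X\|_m$ vanishes faster than every power of $m$. In particular, non-integer powers and logarithms give no further limits.

We now identify the particles. Let $J_1,\dots,J_{d-2}$ be the generators of the rotations in the planes $(i,d-1)$, acting on $\cM$. Let $\mathrm{Cl}_+$ be the algebra generated by $\gamma(\Sigma_+)$. Put
\begin{equation}\label{Fl}
\cP=\mathrm{span}\{\gamma(\Sigma_-),J_1,\dots,J_{d-2}\},\qquad \cF_0=\mathrm{Cl}_+\,u(E_0),\qquad \cF_\ell=\cP^\ell\cF_0 ,
\end{equation}
where products denote complex linear spans. A \emph{massless multiplet} is an irreducible unitary module for $\mathrm{Cl}_+$ and $\Spin(d-2)$. As in Wigner's construction, it induces a massless representation of the super-Poincar\'e algebra, in which $\Sigma_-$ and $\fg_1$ act as zero on the fibre over $\check p$.

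\begin{theorem}\label{content}
On $\cD_\ell$, all vacuum expectation values of $m^{-\ell}\Phi_m$ and its adjoint converge to those of a local, super-Poincar\'e covariant free field in a Hilbert space. Its particles form the massless representation induced from the submodule $\cF_\ell\subset\cM$. The Fock space is generated from the vacuum by the limits of the finitely many fields $f\mapsto m^{-\ell}\Phi_m(fT_i)$, $f\in\cS(\R^d)$, and their adjoints.
\end{theorem}

\begin{proof}
The space $\cD_\ell$ is invariant by Lemma \ref{special}, and the forms \eqref{limit} inherit all invariance properties. The construction of Sections 3 and 4 therefore applies to them. The vacuum expectation values converge by Wick's theorem. The field is local because its brackets are limits of the brackets \eqref{comm}. The last assertion is Theorem \ref{domain}(c).

To find the particles, put $\cF'_\ell=\sum_{n+2j=\ell}RF_n$, with $n,j\geq0$. By \eqref{yk}, $y_\ell(X)$ takes values in $\cF'_\ell$. Conversely, let $\zeta\in F_n$, $n+2j=\ell$, and let $f\in C_c^\infty$ be supported in $p_+\neq0$. Then
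\begin{equation}\label{test}
X=f\,(p^2)^jA^{-1}\zeta\quad\text{is $\ell$-special, and}\quad y_\ell(X)=f|_{q=0}\,R\zeta .
\end{equation}
By \eqref{limit}, the two one-particle spaces are thus the full spaces of $\cF'_\ell$-valued square integrable functions on the two halves of the light cone.

By \eqref{Pij}, the limit $\kappa_p(X,Z)$ of $(p'^2)^{-\ell}K_{p'}(X(p'),Z(p'))$ exists as $p'\in V_+$ tends to $p\in H_0$. It is covariant, and its integral over $H_0$ is $(X,Z)^+_{[\ell]}$. The particle representation is therefore induced from the quotient of $\cD_\ell$ by the null space of $\kappa_{\check p}$. The map $X\mapsto y_\ell(X)(1,0)$ identifies this quotient isometrically with $\cF'_\ell$.

On the line $p_+=1$, $p_\perp=0$, $p_-=m^2$ we have $A=1$. The map $Rm^{\bn}$ commutes with $\Spin(d-2)$, and on this line
\[
Rm^{\bn}Q_p(s)=\gamma(s)Rm^{\bn}\quad(s\in\Sigma_+),\qquad Rm^{\bn}Q_p(s)=m\,\gamma(s)Rm^{\bn}\quad(s\in\Sigma_-).
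\]
So $\Spin(d-2)$ and $\Sigma_+$ act on the quotient as they do on $\cM$, and $\Sigma_-$ acts as zero. The group $\exp\fg_1$ acts by finitely many unitary characters, which are permuted by $\Spin(d-2)$. A nontrivial character has an infinite orbit since $d\geq4$. Hence $\fg_1$ acts as zero.

It remains to show that $\cF'_\ell=\cF_\ell$. This is clear for $\ell=0$. For $s\in\Sigma_-$, the operator $Q_{\hat p}(s)$ is the sum of $s\wedge$, which raises $\bn$ by one, and a term that lowers $\bn$ by one. Similarly, $J_i$ acts on $F$ as the sum of an element of $\fg_1$ and an element of $\fg_{-1}$, and the former span $\fg_1$. The map $R$ intertwines these operators with the elements of $\cP$. Hence $\cP\cF'_\ell\subset\cF'_{\ell+1}$. By \eqref{generate} we also have
\[
RF_{\ell+1}\subset\cP\,RF_\ell+RF_{\ell-1},\qquad\text{so that}\qquad \cF'_{\ell+1}\subset\cP\cF'_\ell+\cF'_{\ell-1},
\]
where $F_{-1}=\cF'_{-1}=0$. Choose $s\in\Sigma_-$ with $\gamma(s)^2=1$. Then $\cF'_{\ell-1}=\gamma(s)^2\cF'_{\ell-1}\subset\cP\cF'_\ell$. Thus $\cF'_{\ell+1}=\cP\cF'_\ell$.
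\end{proof}

\begin{corollary}\label{half}
Every $\cF_\ell$ is nonzero, $\dim\cF_\ell$ is nondecreasing in $\ell$, and $\cF_\ell+\cF_{\ell+1}=\cM$ for large $\ell$. If $\cM$ is irreducible under $\gamma(\Sigma)$ and $\Spin(d-1)$, then for large $\ell$ the limit retains either all of the massive states or exactly half of them.
\end{corollary}

\begin{proof}
The operator $\gamma(s)$ just used maps $\cF_\ell$ injectively into $\cF_{\ell+1}$. Once $\ell$ exceeds the largest eigenvalue of $\bn$, we have $\cF_{\ell+2}=\cF_\ell$ and $\cF_\ell+\cF_{\ell+1}=RF=\cM$. In particular $\cF_0\neq0$, by \eqref{Fl}. For such $\ell$ the two spaces have the same dimension. Their intersection is invariant under $\mathrm{Cl}_+$, $\Spin(d-2)$ and $\cP$, hence under $\gamma(\Sigma)$ and $\Spin(d-1)$. If $\cM$ is irreducible, the intersection is $0$ or $\cM$.
\end{proof}

One might hope that the restriction to $\cD_\ell$ is an artefact of the limit, and that some other construction gives the same field on all test functions. With a positive metric this is impossible.

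\begin{theorem}\label{extension}
Let $\ell\geq1$.
\begin{itemize}
\item[(a)] No positive form on $\cT$ agrees with $(\cdot,\cdot)^+_{[\ell]}$ on $\cD_\ell$. For $E=\C$ this remains true if the extension is not required to be Lorentz invariant.
\item[(b)] The forms $(\cdot,\cdot)^\pm_{[\ell]}$ extend to continuous Hermitian forms on $\cT$ which have all the invariance properties of $(\cdot,\cdot)^\pm_m$ and give a local bracket \eqref{comm}.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Test functions with compact support away from the light cone lie in $\cD_\ell$ and have limit zero. The measure of a positive extension is therefore supported on the light cone. Since $\cF_\ell\neq0$, we can choose $X$ as in \eqref{test}, supported in $p_+>0$, with $(X,X)^+_{[\ell]}>0$. As $n+2j\geq1$, the vector $A(p)X(p)$ has no component in $F_0$ for $p\in H_0$. The restriction of the measure to $H_0$ is a positive form of mass zero. By Theorem \ref{class} and \eqref{front}, it gives $X$ the norm zero. This is a contradiction.

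If $E=\C$, then for $p\in H_0$ the vector $X(p)$ lies in $(\ker\Gamma_p)\wedge F$. For $s\in\ker\Gamma_p$, the operator $Q_p(s)=s\wedge$ has square zero. For almost every $p$ it is symmetric for the density of the measure with respect to its trace, so its range is null. This gives the contradiction without Lorentz invariance.

(b) We take the finite part at $m=0$, using the analytic continuation of M.~Riesz \cite{Ri}. For large $\mathrm{Re}\,z$, the function equal to $(p^2)^z$ on $V_\pm$ and to zero elsewhere satisfies
\[
\Box_p\,(p^2)^{z+1}=4(z+1)(z+d/2)\,(p^2)^z .
\]
It therefore continues meromorphically to all $z\in\C$ as a tempered distribution. Choose a real $\varphi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\[
I^\pm_z(X,Z)=\int_0^\infty m^{z-1}\varphi(m^2)\,m^{-2\ell}(X,Z)^\pm_m\,dm .
\]
By Lemma \ref{poly}, for large $\mathrm{Re}\,z$ this equals
\[
\frac12\int_{V_\pm}(p^2)^{z/2-\ell-1}\varphi(p^2)\big(g_0+(p^2)^{1/2}g_1\big)\,d^dp ,
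\]
where $g_0,g_1$ are Schwartz functions depending continuously on $X$ and $Z$. So $I^\pm_z$ is meromorphic in $z$. We define the extensions as the coefficients of $z^{-1}$ in the Laurent series at $z=0$.

Hermiticity, invariance and the vanishing of \eqref{comm} at spacelike separation hold for every $m$. They pass to $I^\pm_z$ for large real $z$, and then to the Laurent coefficients. For $X,Z\in\cD_\ell$, the function $m^{-2\ell}(X,Z)^\pm_m$ is continuous up to $m=0$. The integral then converges for $\mathrm{Re}\,z>0$, and $zI^\pm_z\to(X,Z)^\pm_{[\ell]}$ as $z\downarrow0$. So the pole is at most simple and has the required residue.
\end{proof}

By (a), the extension of $(\cdot,\cdot)^+_{[\ell]}$ in (b) is indefinite. Every superfield thus has a Gupta--Bleuler quantization at zero mass, with $X\in\cD_\ell$ as the subsidiary condition.

\section{The massless case in four dimensions}

Let $d=4$ and $\cM=S\otimes V_Y$. We choose the sign of the helicity so that $\Sigma_+$ corresponds to the $c^i_\uparrow$ and their adjoints. Then $S=S_\uparrow\otimes S_\downarrow$, with $S_\uparrow\cong S_\downarrow\cong\Lambda\C^N$, and $\mathrm{Cl}_+=\mathrm{End}\,S_\uparrow$. We split $\cM$ into the blocks
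\[
\cM_{r,\mu}=S_\uparrow\otimes\Lambda^r\C^N\otimes|Y,\mu\rangle,\qquad r=0,\dots,N,\quad \mu=-Y,\dots,Y .
\]
The block $\cM_{r,\mu}$ consists of $\binom Nr$ massless multiplets. Each has $2^N$ states, with helicities from $\mu-r/2$ to $\mu+(N-r)/2$. The space $E_0$ is spanned by one vector $e_0$, whose helicity we call $h$. It satisfies $|h|=|j_1-j_2|$.

\begin{proposition}\label{four}
For the fields i) and ii) of Section 4, $\cF_\ell$ is the sum of the blocks with $\nu(r,\mu)\leq\ell$ and $\nu(r,\mu)\equiv\ell\pmod2$, where
\[
\nu(r,\mu)=
\begin{cases}
r+|\mu-h| & \text{if } u(E)\subset\Lambda^0\otimes V_Y,\\
N-r+|\mu-h| & \text{if } u(E)\subset\Lambda^{2N}\otimes V_Y,\\
|\mu-h+N/2-r| & \text{for the highest superspin.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We have $\gamma(\Sigma_-)\cM_{r,\mu}=\cM_{r+1,\mu}+\cM_{r-1,\mu}$, where blocks outside the range of indices are zero. Each $J_i$ is the sum of an operator on $S$, which lies in $\gamma(\Sigma_-)\mathrm{Cl}_+$, and the corresponding generator on $V_Y$. Hence $\cP\cM_{r,\mu}$ is the sum of the blocks $(r\pm1,\mu)$ and $(r,\mu\pm1)$. So if $\cF_0$ is a sum of blocks, $\cF_\ell$ consists of the blocks that can be reached from these by a walk of exactly $\ell$ steps on the grid of pairs $(r,\mu)$.

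By Corollary \ref{half}, $u(e_0)\neq0$. In the first two cases, $\cF_0$ is therefore $\cM_{0,h}$ or $\cM_{N,h}$. In the third case,
\[
u(e_0)=\sum_{r=0}^NC_r\sum_{|I|=r}\pm\,c_\uparrow^{I^c}c_\downarrow^I|0\rangle\otimes|Y,h-N/2+r\rangle ,
\]
where $I$ runs over the subsets of $\{1,\dots,N\}$. By the symmetry of the $3j$-symbols, the $C_r$ are nonzero multiples of Clebsch--Gordan coefficients for the coupling of $V_w\otimes V_{N/2}$ to its maximal spin. None of these vanishes. Applying $\mathrm{End}\,S_\uparrow$ separates the terms with different $I$, so $\cF_0=\bigoplus_r\cM_{r,\,h-N/2+r}$.

In each case $\nu$ is the distance on the grid from the blocks of $\cF_0$, and every step changes it by $\pm1$. Since $N\geq1$, a walk can always be lengthened by two steps. This gives the statement.
\end{proof}

For $N=1$ the blocks are irreducible and pairwise inequivalent, so $\cF_0$ is always a sum of blocks. The rule in the proof then gives the limit of every $N=1$ superfield with irreducible $\cM$.

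\begin{corollary}\label{disc}
Let $j_1=j_2$ and take the field of highest superspin. The extreme helicities $\pm(N+w)$ first appear at $\ell=N+w$. This limit contains exactly half of the massive states, namely
\[
2^{N-1}(N+2w+1)
\]
massless multiplets. It reduces to the two multiplets of extreme helicity only for $N=1$, $w=0$, that is, for the vector field.
\end{corollary}

\begin{proof}
Here $h=0$ and $Y=w+N/2$. The extreme helicities occur only in the blocks $(0,Y)$ and $(N,-Y)$. There $\nu$ takes its maximal value $N+w$. For $\ell=N+w$ only the parity condition remains. For each of the $2Y+1$ values of $\mu$, it selects the $r$ of one parity, which give $2^{N-1}$ multiplets.
\end{proof}

This is a discontinuity of van Dam--Veltman--Zakharov type \cite{vDV}, for all $N$ and $w$. For $N=1$, $w=1$ the limit consists of the supergravity multiplet and a chiral multiplet, in agreement with \cite{GSS}. For $N=2$, $w=0$ it consists of the supergravity multiplet, a vector multiplet and a hypermultiplet.

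We finally return to the vector fields \eqref{xi}. As in \cite{C}, write a test function in position space as
\[
X=f+\theta\varphi+\bar\theta\bar\chi+\theta^2\mathsf m+\bar\theta^2\mathsf n+\theta\sigma^l\bar\theta\,v_l+\theta^2\bar\theta\bar\lambda+\bar\theta^2\theta\psi+\theta^2\bar\theta^2\mathsf d .
\]

\begin{corollary}\label{vector}
For the kernel \eqref{xi}, the massless limit exists on $X$ if and only if
\begin{equation}\label{old}
\mathsf d=\Box D,\qquad \bar\lambda=\bar\sigma^l\partial_l\Lambda,\qquad \psi=\sigma^l\partial_l\bar\Psi,\qquad v^l=\partial^l\rho+\omega^l,\quad \partial_l\omega^l=0,
\end{equation}
with Schwartz functions $D,\Lambda,\bar\Psi,\rho,\omega$. The limit contains the Maxwell multiplet, with helicities $\pm1,\pm\frac12$. It contains one further multiplet, with helicities $0$ and $\frac12$ or $0$ and $-\frac12$, for each of $\xi_c,\xi_a$ that is nonzero. It has no positive, translation invariant and supersymmetric extension to all test functions.
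\end{corollary}

\begin{proof}
We are in the case $\ell=1$. The space $F_0$ has dimension $4$, and so has $\cF_0$ for the summand with kernel $-P_T$. Hence $R$ is injective on $F_0$. So $X$ is $1$-special exactly when, on the light cone, the image of $X(p)$ in $\Lambda(\Sigma_\C/\ker\Gamma_p)$ vanishes.

The quotient $\Sigma_\C/\ker\Gamma_p$ is spanned by one undotted and one dotted spinor. The component of $X$ in $\Lambda^0$ is $\mathsf d$, those in $\Lambda^1$ are $\psi,\bar\lambda$, and those in $\Lambda^2$ are $\mathsf m,\mathsf n,v$. The conditions therefore read
\[
\mathsf d=0,\qquad \sigma^lp_l\,\bar\lambda=0,\qquad \bar\sigma^lp_l\,\psi=0,\qquad p^lv_l=0\qquad\text{for }p^2=0 .
\]
The functions \eqref{old} satisfy them. For a polynomial solution, each left hand side is divisible by $p^2$. Since $(\sigma p)(\bar\sigma p)=\pm p^2$, such a solution has the form \eqref{old}. By Theorem \ref{domain}(c), the same holds for every Schwartz solution.

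By Proposition \ref{four}, the spaces $\cF_1$ of the three summands consist of the stated multiplets. These are pairwise inequivalent. The space $\cF_1$ of the sum projects onto each of them, so it is their direct sum. The last assertion is Theorem \ref{extension}(a).
\end{proof}

The conditions \eqref{old} are (5.1)--(5.4) of \cite{C}. They were introduced there as sufficient, and we see that they are necessary. We also see that the two choices $\xi_c=\xi_a=0$ and $\xi_c=\xi_a=1$ of \cite{C} are not equivalent on this domain. They share the Maxwell multiplet, but the second has four more helicity states.

\section{Comments}

The massless limit of a free superfield is controlled by one finite-dimensional object, the map $R$ together with the grading $\bn$. It determines the admissible test functions through \eqref{yk} and the surviving particles through \eqref{Fl}. The operators $T_i$ play the role of field strengths. They can also be used to isolate a single multiplet. By \eqref{test}, for each $v\in\cF_\ell$ there is a $T\in\mathfrak M_\ell$ with $y_\ell(T)=p_+^Mv$. The limit of the point-localized field $m^{-\ell}\Phi_m(fT)$ then creates only particles of the submodule generated by $v$.

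All statements refer to test functions that do not depend on the mass, and to the largest possible domain. On a smaller invariant domain, such as a space of conserved sources, one obtains a subrepresentation of the limit found here. We have not treated central charges, fields with infinitely many components, or interactions. Theorem \ref{extension} shows that a manifestly supersymmetric perturbation theory built on one of the limits with $\ell\geq1$ must either keep the subsidiary condition or admit an indefinite metric.

\end{document}
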